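# A short proof of the solvability threshold for supercritical fractional heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujishima, Hisa, Ishige and Laister identified the singularity of the initial datum that separates local existence from nonexistence for $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$, for general supercritical $f$. We give a short, self-contained proof. Each half consists of one application of Jensen's inequality and one substitution into the integral equation. Nonexistence follows because a positive, finite infimum would have to be at least twice itself. Existence follows from an explicit supersolution. The proof also shows that the convexity assumption on $f$ is unnecessary.

## 1. Introduction

Let $N\ge1$, $0<\theta\le2$ and $Q_T=\mathbb R^N\times(0,T)$. We consider
$$
\partial_tu+(-\Delta)^{\theta/2}u=f(u)\ \text{ in }Q_T,\qquad u(\cdot,0)=\mu\ge0. \tag{1}
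$$
Let $\Gamma$ be the fractional heat kernel. For nonnegative measurable $\phi$ and $g$ put
$$
S\phi(x,t)=\int_{\mathbb R^N}\Gamma(x-y,t)\phi(y)\,dy,\qquad
Dg(x,t)=\int_0^t\!\!\int_{\mathbb R^N}\Gamma(x-y,t-s)g(y,s)\,dy\,ds .
$$
As in [7], a *solution* in $Q_T$ is a nonnegative, measurable, a.e. finite function $u$ with $u=S\mu+Df(u)$ a.e. in $Q_T$. A *supersolution* satisfies this with $\ge$ in place of $=$. Problem (1) is *locally solvable* if it has a solution for some $T>0$.

Throughout we assume:

- **(M)** $f:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing, and positive on $(0,\infty)$.
- **(S)** For some $\tau_0>0$, $f\in C^1([\tau_0,\infty))$ and $\int_{\tau_0}^\infty ds/f(s)<\infty$.

Set
$$
F(u)=\int_u^\infty\frac{ds}{f(s)},\qquad G=\frac1F,
$$
where $F(0)=\infty$ is allowed. The function $F$ decreases strictly to $0$. Let $\mathcal B$ be the class of functions that are essentially bounded outside every neighbourhood of the origin.

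### Known results

For $f(u)=u^p$, the critical singularity of $\mu$ is known from Baras and Pierre [2] ($\theta=2$) and Hisa and Ishige [10]. Powers with logarithmic factors were treated in [6]. General $f$ were studied through $F$ by Fujishima and Ioku [5], and by Giraudon and Miyamoto [9] in the fractional case. The critical singularity for general $f$ is given by the following theorem.

**Theorem A** (Fujishima, Hisa, Ishige and Laister [7, Theorem 1.1]). *Assume (M) and (S), and that $q_f=\lim_{u\to\infty}f'(u)F(u)$ exists and is finite. Let $\mu\ge0$ be locally integrable.*

*(a) Suppose $f$ is convex for large $u$. There is $\gamma=\gamma(N,\theta,f)>0$ such that (1) is not locally solvable if $G(\mu(x))\ge\gamma|x|^{-\theta}$ a.e. near the origin.*

*(b) Suppose $f$ is supercritical, that is, the Hölder conjugate of $q_f$ exceeds $1+\theta/N$. There is $\varepsilon=\varepsilon(N,\theta,f)>0$ such that, if $\mu\in\mathcal B$ and $G(\mu(x))\le\varepsilon|x|^{-\theta}$ a.e. near the origin, then (1) has a solution in $L^\infty_{\rm loc}((0,T),L^\infty(\mathbb R^N))$ for some $T>0$.*

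The only proof I know in this generality is that of [7]. Among later works, Hisa and Miyamoto [11, 12] obtain finer results for $\theta=2$ under additional hypotheses, using singular stationary solutions. Bhimani, Majdoub and Manna [3] prove an analogue of (a) for the fractional Hermite operator and rapidly growing convex $f$, with a threshold independent of $f$. Like [7], they combine a necessary condition of the form $F(S\mu)\ge ct$ with a lower bound for $S\mu$.

### What is new

We give a short proof of the following stronger statement.

**Theorem 1.** *Assume (M) and (S), and let $\mu\ge0$ be measurable.*

*(a) Suppose $f'(u)F(u)\ge\frac12$ for large $u$. There is $\gamma=\gamma(N,\theta)>0$ such that, if $F(\mu(x))\le|x|^\theta/\gamma$ a.e. near the origin, then (1) has no supersolution in any $Q_T$.*

*(b) Suppose $f'(u)F(u)\le q$ for large $u$, where $1<q<1+N/\theta$. There are $\varepsilon,A>0$, depending only on $N,\theta,q$, with the following property. If $\mu\in\mathcal B$ and $F(\mu(x))\ge|x|^\theta/\varepsilon$ a.e. near the origin, then $\mu$ is locally integrable, and for some $T>0$ problem (1) has a solution in $Q_T$ with*
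$$
u(x,t)\le F^{-1}\big(A\min\{|x|^\theta+t,\,T\}\big)\le F^{-1}(At).
$$

**Theorem 1 implies Theorem A.** Since $fF>0$ and $(fF)'=f'F-1\to q_f-1$, we have $q_f\ge1$, as noted in [5]. So Theorem 1(a) applies. Supercriticality means $q_f<1+N/\theta$, so Theorem 1(b) applies with any $q\in(q_f,1+N/\theta)$.

**Comparison with the earlier proof.** For (a), the proof in [7] has four stages:

1. a differential inequality for measurable solutions;
2. the construction of a globally convex minorant of $f$;
3. Jensen's inequality for a truncated kernel;
4. control of the mass lost in the truncation, through power bounds for $f\circ F^{-1}$ and $F^{-1}$.

We replace the first two stages by a direct argument with an infimum. We apply Jensen's inequality to a *bounded* convex function, so no truncation is needed and the fourth stage disappears.

For (b), [7] first proves a Morrey-type existence criterion. This uses a smoothing estimate in uniformly local spaces, the supersolution $\Phi^{-1}(\kappa S[\Phi(\mu)])$ with $\Phi=G^\beta$, and three monotonicity computations that require two-sided bounds on $f'F$. We check an explicit supersolution directly, using the monotonicity of $fF^q$.

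**Ideas taken from earlier work.** Jensen's inequality for negative powers of $F$ is used in [5, 7, 9]. The convexity of $\sqrt F$ is the inverse form of the convexity of $F^{-1}(\sigma^2)$ in [7, Lemma 3.2]. Supersolutions built with $F^{-1}$ from self-similar solutions appear, for $\theta=2$, in [8, 12]. Deducing nonexistence from a large scale-critical potential is in the spirit of [1, 13]. Monotone iteration is standard; see [14].

### The kernel

The only result we quote is the classical description of $\Gamma$, which is explicit for $\theta=2$; see [4] for $\theta<2$:
$$
\Gamma(x,t)=t^{-N/\theta}p(t^{-1/\theta}x),\qquad p\text{ is continuous},\qquad \int p=1,\qquad 0<p(z)\le C(1+|z|)^{-N-\theta}. \tag{2}
$$
In particular $S1=1$, $D1=t$ and
$$
\Gamma(x,t)\le C(|x|^\theta+t)^{-N/\theta}. \tag{3}
$$
We do not need the semigroup property.

## 2. Nonexistence

We work in the region $P=\{(x,t):|x|^\theta<t<T\}$.

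**Lemma 2.** *There are $M,c>0$, depending only on $N$ and $\theta$, such that on $P$*
$$
S\big[|\cdot|^{\alpha\theta}\big]\le Mt^\alpha\quad\text{for }\alpha\in\{\tfrac12,\tfrac34\},\qquad\qquad D\mathbf 1_P\ge ct .
$$

*Proof.* Let $(x,t)\in P$. Substituting $y=x-t^{1/\theta}z$ gives the first bound with $M=\int p(z)(1+|z|)^{3\theta/4}dz$, which is finite by (2).

The set $\{(y,s):|y|^\theta<s<t/2\}$ lies in $P$, and its measure is a constant times $t^{1+N/\theta}$. On it, $|x-y|<2t^{1/\theta}$ and $t/2<t-s<t$. Hence $\Gamma(x-y,t-s)\ge t^{-N/\theta}\min\{p(z):|z|\le2^{1+1/\theta}\}$ there, which gives the second bound. ∎

**Proof of Theorem 1(a).** Put $\gamma=16M^2/c$, and suppose that $u$ is a supersolution in $Q_T$. We are free to decrease $T$. Fix $\tau\ge\tau_0$ such that $f'F\ge\frac12$ on $[\tau,\infty)$.

*Step 1: the linear part.* On $[\tau,\infty)$ we have
$$
(\sqrt F)'=-\frac1{2f\sqrt F},\qquad (f\sqrt F)'=\frac{f'F-\frac12}{\sqrt F}\ge0,
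$$
so $\sqrt F$ is convex there. Continue it to $[0,\tau]$ by its tangent line at $\tau$. The resulting function $\Lambda$ on $[0,\infty)$ is convex, strictly decreasing and bounded.

Near the origin the hypothesis gives $\mu\ge\tau$ a.e., so $\Lambda(\mu)=\sqrt{F(\mu)}$ there. Since $\Lambda$ is bounded, there is a constant $K$ such that
$$
\Lambda(\mu(y))\le\gamma^{-1/2}|y|^{\theta/2}+K|y|^{3\theta/4}\quad\text{for a.e. }y\in\mathbb R^N .
$$
We have $S\mu\le u<\infty$ a.e. If $T$ is small enough, Jensen's inequality and Lemma 2 give, a.e. in $P$,
$$
\Lambda(S\mu)\le S[\Lambda(\mu)]\le M\sqrt{t/\gamma}+MKt^{3/4}\le2M\sqrt{t/\gamma}\le\Lambda(\tau).
$$
Therefore
$$
S\mu\ge\tau\quad\text{and}\quad F(S\mu)\le\frac{4M^2t}{\gamma}=\frac{ct}4\qquad\text{a.e. in }P. \tag{4}
$$

*Step 2: the nonlinear part.* Let
$$
w=Df(u),\qquad m=\operatorname*{ess\,inf}_{(x,t)\in P}\frac{w(x,t)}t .
$$
Then $m<\infty$, because $w\le u<\infty$ a.e. Also $m>0$, because (4) and Lemma 2 give $w\ge f(\tau)D\mathbf 1_P\ge cf(\tau)t$ on $P$.

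For $a\ge\tau$ we have $f'\ge1/(2F(a))$ on $[a,\infty)$, so $f(a+b)\ge b/(2F(a))$ for all $b\ge0$. By (4), a.e. in $P$,
$$
f(u)\ge f(S\mu+w)\ge\frac{w}{2F(S\mu)}\ge\frac{mt}{ct/2}=\frac{2m}c .
$$
Hence $w\ge(2m/c)\,D\mathbf 1_P\ge2mt$ on $P$. Thus $m\ge2m$, which contradicts $0<m<\infty$. ∎

## 3. Existence

**Lemma 3.** *If $v$ is a supersolution in $Q_T$, then there is a solution $u\le v$ in $Q_T$.*

*Proof.* Put $u_0=0$ and $u_{n+1}=S\mu+Df(u_n)$. By induction, $u_n\le u_{n+1}\le v$ a.e. The limit is a solution, by monotone convergence and the continuity of $f$. ∎

Put $\rho(x,t)=\min\{|x|^\theta+t,\,T\}$ and $\rho_0=\rho(\cdot,0)$.

**Lemma 4.** *If $1<q<1+N/\theta$, there is $C_0=C_0(N,\theta,q)$ such that*
$$
S[\rho_0^{1-q}]+D[\rho^{-q}]\le C_0\,\rho^{1-q}\quad\text{in }Q_T .
$$

*Proof.* Fix $(x,t)\in Q_T$ and let $\sigma=\rho(x,t)$, so that $t\le\sigma\le T$. The two integrals run over points $(y,s)$ with $0\le s<t$. The points with $\rho(y,s)\ge\sigma/4$ contribute at most $(\sigma/4)^{1-q}+t(\sigma/4)^{-q}\le C\sigma^{1-q}$.

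At the remaining points, $\rho(y,s)=|y|^\theta+s<\sigma/4$. Since $\theta\le2$,
$$
\sigma\le|x|^\theta+t\le2\big(|x-y|^\theta+t-s\big)+2\big(|y|^\theta+s\big).
$$
So $|x-y|^\theta+t-s\ge\sigma/4$, and (3) gives $\Gamma(x-y,t-s)\le C\sigma^{-N/\theta}$. As $\int_0^\infty(|y|^\theta+s)^{-q}ds=|y|^{-\theta(q-1)}/(q-1)$, these points contribute to each integral at most
$$
C\sigma^{-N/\theta}\int_{|y|^\theta<\sigma}|y|^{-\theta(q-1)}dy=C'\sigma^{1-q}.
$$
The last integral converges because $\theta(q-1)<N$. ∎

**Proof of Theorem 1(b).** Define $A$ and $\varepsilon$ by
$$
A=1+2^qC_0,\qquad C_0\,\varepsilon^{q-1}=(2A)^{1-q}.
$$
Fix $\tau\ge\tau_0$ such that $f'F\le q$ on $[\tau,\infty)$. There $(fF^q)'=F^{q-1}(f'F-q)\le0$. This has two consequences. First, $\Phi=F^{1-q}$ is convex on $[\tau,\infty)$, since $\Phi'=(q-1)/(fF^q)$. Second,
$$
f(b)\le f(a)\left(1+\frac{F(a)^q}{F(b)^q}\right)\qquad\text{for all }a,b\ge\tau . \tag{5}
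$$
Indeed, $f(b)F(b)^q\le f(a)F(a)^q$ if $b\ge a$, and $f(b)\le f(a)$ if $b\le a$.

*Step 1: the linear part.* Let $\nu=\max\{\mu,\tau\}$. By the hypotheses on $\mu$, there is $\delta>0$ such that $F(\nu(x))\ge\min\{|x|^\theta/\varepsilon,\delta\}$ a.e. in $\mathbb R^N$. Choose $T>0$ with $T\le\varepsilon\delta$ and $2AT\le F(\tau)$. Then
$$
\Phi(\nu)\le\varepsilon^{q-1}\rho_0^{1-q}\quad\text{a.e.}
$$
By convexity, $\nu\le\tau+\Phi(\nu)/\Phi'(\tau)$. So $\mu$ is locally integrable and $S\nu$ is finite. Jensen's inequality and Lemma 4 give
$$
F(S\nu)^{1-q}\le S[\Phi(\nu)]\le C_0\varepsilon^{q-1}\rho^{1-q}=(2A\rho)^{1-q}.
$$
Therefore
$$
S\mu\le S\nu\le F^{-1}(2A\rho)\quad\text{in }Q_T. \tag{6}
$$

*Step 2: the nonlinear part.* Let $v=F^{-1}(A\rho)$. Fix $(x,t)\in Q_T$, and put $\sigma=\rho(x,t)$ and $a=F^{-1}(2A\sigma)$. By the choice of $T$, we have $a\ge\tau$, and $v\ge\tau$ in $Q_T$. So (5) gives
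$$
f(v)\le f(a)\big(1+(2\sigma)^q\rho^{-q}\big)\quad\text{throughout }Q_T .
$$
Apply $D$, and use Lemma 4 and $t\le\sigma$:
$$
Df(v)(x,t)\le f(a)\,(t+2^qC_0\sigma)\le A\sigma f(a).
$$
On the other hand, since $f$ is nondecreasing,
$$
A\sigma=F(a)-F(v(x,t))=\int_a^{v(x,t)}\frac{ds}{f(s)}\le\frac{v(x,t)-a}{f(a)} .
$$
Thus $Df(v)(x,t)\le v(x,t)-a$, while $S\mu(x,t)\le a$ by (6). Adding these shows that $v$ is a supersolution. Lemma 3 gives a solution $u\le v$, and $v\le F^{-1}(At)$ because $\rho\ge t$. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 4. Dilation-critical singularities

The second theorem of [7] follows from Theorem 1, again without convexity of $f$. We include the deduction, which is essentially the one in [7].

A nonnegative, locally integrable $\mu_c\in\mathcal B$ is a *dilation-critical singularity* if (1) with datum $\mu_c(\cdot/\kappa)$ is locally solvable for every $\kappa\in(0,1)$ and for no $\kappa>1$. Write $g\asymp h$ if $g/h$ lies between two positive constants for all large arguments.

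**Corollary 5** (containing [7, Theorem 1.2]). *Assume (M) and (S), and that $\frac12\le f'(u)F(u)\le q$ for large $u$, where $1<q<1+N/\theta$. Let $\varphi,\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\varphi\asymp G$ and $\varphi\circ\psi\asymp\mathrm{id}$. Then there is a unique $\lambda_0>0$ such that $\psi(\lambda_0|x|^{-\theta})$ is a dilation-critical singularity.*

*Proof.* Since $\varphi\circ\psi$ is unbounded, $\psi$ tends to infinity, and so $G\circ\psi\asymp\mathrm{id}$. Hence the functions $\mu_\lambda(x)=\psi(\lambda|x|^{-\theta})$, which belong to $\mathcal B$, satisfy
$$
c_1\lambda|x|^{-\theta}\le G(\mu_\lambda(x))\le c_2\lambda|x|^{-\theta}\quad\text{near the origin},
$$
with $c_1,c_2>0$ independent of $\lambda$. By Theorem 1, problem (1) with datum $\mu_\lambda$ is locally solvable for small $\lambda$ and not for large $\lambda$. Let $\lambda_0\in(0,\infty)$ be the supremum of the values for which it is locally solvable.

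A solution for one value of $\lambda$ is a supersolution for every smaller value. By Lemma 3, the problem is therefore locally solvable for all $\lambda<\lambda_0$, and by definition for no $\lambda>\lambda_0$.

Finally, $\mu_\lambda(\cdot/\kappa)=\mu_{\lambda\kappa^\theta}$. By Theorem 1(b), $\mu_\lambda$ is locally integrable for small $\lambda$, and this identity extends that to all $\lambda$. The same identity shows that $\mu_\lambda$ is dilation-critical exactly when $\lambda=\lambda_0$. ∎
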